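\documentclass[preprint,amsmath]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{The Noisy Oscillator: A Sharp Stability Threshold for Random Mass and Random Damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A linear oscillator of stiffness $\omega^2$ is considered whose mass and damping are
driven by an arbitrary stationary Markov process obeying detailed balance. The mass
stays between $m(1-\sigma)$ and $m(1+\sigma)$, the damping stays at or above
$\gamma_0$, and the two may be correlated in any way. We prove that the oscillator is
energetically stable for every such noise if and only if
$\gamma_0>\omega\sqrt m\,(2-\sqrt{1+\sigma}-\sqrt{1-\sigma})$. The threshold is
attained by an explicit asymmetric dichotomous noise. For the model of Burov and
Gitterman, whose stability was decided from the numerical roots of a $12\times12$
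determinant, one inequality now guarantees stability at all correlation times. For
constant damping and a finite number of mass states we also show that the mean is
always stable, and we obtain a sharp bound on the height of stochastic resonance.
\end{abstract}

\maketitle

\section{Introduction}

A particle on a spring, slowed by friction and kicked by its surroundings, obeys
\begin{equation}
m\ddot x+\gamma\dot x+\omega^2x=\eta(t),
\label{plain}
\end{equation}
where $\eta$ is a zero-mean white noise with
$\langle\eta(t)\eta(t')\rangle=2D\delta(t-t')$. For any $\gamma>0$ the free motion
dies out and $\langle x^2\rangle$ approaches a finite value.

In many applications the coefficients fluctuate as well. Random damping appears in the
theory of wind-driven water waves~\cite{West}. A random mass describes a particle that
captures and releases molecules of the medium~\cite{Lambiotte,GS}. With both effects
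present, Eq.~(\ref{plain}) becomes
\begin{equation}
M(t)\ddot x+\Gamma(t)\dot x+\omega^2x=\eta(t).
\label{model}
\end{equation}
A fluctuating mass can pump energy into the oscillator, so the second moments may grow
exponentially even when $\Gamma(t)$ is always positive. This is called energetic
instability~\cite{Mendez}.

Exact stability conditions have been derived for particular noises. Bourret, Frisch and
Pouquet treated a dichotomous frequency~\cite{BFP}, and M\'endez \emph{et al.} treated
white noise in the damping~\cite{Mendez}. Gitterman and Kessler found the energetic
threshold in closed form when a single coefficient, in particular the mass, carries
symmetric dichotomous noise~\cite{GK}. Schirdewahn computed the Lyapunov exponent for a
dichotomous frequency~\cite{Schirdewahn}. Burov and Gitterman~\cite{BG} let the mass
and the damping fluctuate together,
\begin{equation}
M=m(1+\xi_1),\qquad \Gamma=\gamma(1+\xi_2),
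\label{bg}
\end{equation}
with independent symmetric dichotomous noises $\xi_i=\pm\sigma_i$ of correlation times
$1/\lambda_i$. They reduced energetic stability to the location of the roots of a
$12\times12$ determinant, found numerically for each set of parameters. For general
switched linear systems, the largest Lyapunov exponent over all Markov switchings, with
no reversibility imposed, was studied in Ref.~\cite{CMMS}.

The switching rates and even the number of states of a real environment are seldom
known. One usually does know the range of the mass, a lower bound on the friction, and
that an environment in equilibrium obeys detailed balance. In this paper we determine
exactly when this information guarantees stability. Let $0<\sigma<1$.

\emph{The oscillator~(\ref{model}) is energetically stable for every reversible Markov
noise with $|M-m|\le\sigma m$ and bounded $\Gamma\ge\gamma_0$ if and only if}
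\begin{equation}
\gamma_0>\gamma_c=\omega\sqrt m\left(2-\sqrt{1+\sigma}-\sqrt{1-\sigma}\right).
\label{main}
\end{equation}

To our knowledge no sharp condition of this kind has been given before. Detailed
balance is essential to it. For small $\sigma$ one has
$\gamma_c\simeq\omega\sqrt m\,\sigma^2/4$. A sinusoidal modulation of the same
amplitude with a random phase is also a stationary Markov process, but it produces
parametric resonance up to the much larger damping
$\omega\sqrt m\,\sigma/2$~\cite{LL}. Equation~(\ref{main}) therefore cannot be proved
with a Lyapunov function that decreases for every history of the coefficients.

Section~\ref{secmodel} defines the noise and introduces the main tool, an inequality
for monotone maps. Section~\ref{secmom} treats the first and second moments, proves
Eq.~(\ref{main}) and applies it to Eq.~(\ref{bg}). Periodic driving is discussed in
Sec.~\ref{secresp}. The monotone map needed in the proof is constructed in the
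Appendix.

\section{Reversible Random Mass and Random Damping}
\label{secmodel}

The environment is a stationary Markov process $J_t$, independent of $\eta$, with
distribution $\pi$ and measurable paths. Its transition operators $e^{-tL}$ are assumed
to be strongly continuous on $L^2(\pi)$. The process is reversible: it has the same
statistics when run backwards, so $L$ is self-adjoint and nonnegative. The mass and the
damping are bounded functions $M(J_t)$ and $\Gamma(J_t)$. As in Ref.~\cite{BG}, $x$ and
$\dot x$ are continuous when the coefficients jump.

This class contains Eq.~(\ref{bg}), adsorption on any number of interacting sites in
equilibrium, and bounded functions of Ornstein--Uhlenbeck processes. The mass and the
damping need not be independent, and $m$ is the midpoint of the mass range rather than
the mean mass.

We choose units with $m=\omega=1$ and write
\begin{equation}
g=2-\sqrt{1+\sigma}-\sqrt{1-\sigma},\qquad \tau=1-g,\qquad \rho=\sqrt{1-\sigma^2}.
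\end{equation}
Then $0<g<2-\sqrt2<3/5$, and $(2-g)^2=2+2\rho$ gives
\begin{equation}
2\rho=2\tau^2-g^2=\tau^2+2\tau-1,\qquad g(4-g)=2(1-\rho).
\label{ids}
\end{equation}

The free motion of $(x,\dot x)$ is described by the matrix $\Phi_t$, where
\begin{equation}
\dot\Phi_t=F(J_t)\Phi_t,\qquad \Phi_0=I,\qquad
F=\begin{pmatrix}0&1\\-1/M&-\Gamma/M\end{pmatrix}.
\end{equation}
For matrices we use $H\cdot H'=\mathrm{tr}(H^TH')$ and $|H|^2=H\cdot H$. Functions of
the state are averaged with $\pi$, and $\|H\|^2=\langle|H|^2\rangle$. The oscillator is
\emph{energetically stable} if $\langle|\Phi_t|^2\rangle$ decays exponentially. For a
finite number of states this is the criterion of Ref.~\cite{BG}, that all
characteristic roots of the second-moment equations have negative real parts.

We write a symmetric matrix as $\Psi=(a,b,c)$, with diagonal entries $a,c$ and
off-diagonal entry $b$. We call it \emph{positive} if it is positive semidefinite, that
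is, $a,c\ge0$ and $b^2\le ac$. On square-integrable functions of the state with
symmetric matrix values, define
\begin{equation}
(T_tH)(j)=\left\langle\Phi_t^TH(J_t)\Phi_t\,\middle|\,J_0=j\right\rangle .
\end{equation}
These operators preserve positivity, and
$\langle\mathrm{tr}\,T_tI\rangle=\langle|\Phi_t|^2\rangle$. By the Feynman--Kac formula
they form a semigroup with generator $\mathcal B-L$, where
\begin{equation}
\mathcal B\Psi=F^T\Psi+\Psi F=
\left(-\frac{2b}{M},\;a-\frac{\Gamma b+c}{M},\;2b-\frac{2\Gamma c}{M}\right).
\label{B}
\end{equation}

Our main tool is the following. Let $\Sigma$ be a map from positive matrices to
symmetric matrices that grows at most linearly and is \emph{monotone},
\begin{equation}
[\Sigma(\Psi)-\Sigma(\Psi')]\cdot(\Psi-\Psi')\ge0 .
\label{mono}
\end{equation}
Let $\Psi$ be a positive function in the domain of $L$, and put $\Psi_t=\Psi(J_t)$.
Reversibility allows $J_0$ and $J_t$ to be exchanged in any average, so
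\begin{equation}
\langle\Sigma(\Psi)\cdot L\Psi\rangle=\lim_{t\to0}\frac1{2t}
\big\langle[\Sigma(\Psi_t)-\Sigma(\Psi_0)]\cdot(\Psi_t-\Psi_0)\big\rangle\ge0 .
\label{tool}
\end{equation}
Inequality~(\ref{tool}) is elementary, and it has a known counterpart in statics, where
monotone displacements test which loads a web of cables under tension can
carry~\cite{Milton,BMMS}. What matters here is that $\Sigma$ need not be the gradient
of a function.

\section{Stability of the Moments}
\label{secmom}

\subsection{Behavior of the first moment}
\label{secmean}

In this subsection the number of states is finite and $\Gamma>0$ is constant. Add a
deterministic force $f(t)$ to Eq.~(\ref{model}), and let $\phi$ and $\psi$ be the
averages of $x$ and $\dot x$ conditioned on the present state. The master equation and
detailed balance give
\begin{equation}
(\partial_t+L)\phi=\psi,\qquad M(\partial_t+L)\psi+\Gamma\psi+\phi=f .
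\end{equation}
This is the many-state form of the Shapiro--Loginov formula~\cite{SL}. For a time
dependence $e^{st}$ it reads $(Mz^2+\Gamma z+1)\phi=f$, with $z=s+L$.

Expand $\phi$ in orthonormal eigenfunctions of $L$, with coefficients $\phi_n$ and
eigenvalues $\ell_n\ge0$, and put $z_n=s+\ell_n$. The index $n=0$ refers to the
constant function. Multiplying by the complex conjugate of $w=z^2\phi$ and averaging,
we find
\begin{equation}
\langle M|w|^2\rangle+\sum_n\left(\Gamma|z_n|^2\bar z_n+\bar z_n^2\right)|\phi_n|^2
=\langle\bar wf\rangle .
\label{mean1}
\end{equation}
The imaginary part of this equation is
\begin{equation}
-\mathrm{Im}\,s\sum_n\left(\Gamma|z_n|^2+2\,\mathrm{Re}\,z_n\right)|\phi_n|^2
=\mathrm{Im}\langle\bar wf\rangle .
\label{mean2}
\end{equation}

Let $f=0$ and $\mathrm{Re}\,s\ge0$. If $s$ is not real, Eq.~(\ref{mean2}) forces
$\phi=0$. If $s$ is real, Eq.~(\ref{mean1}) forces $z\phi=0$, and then
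$\phi=-(Mz+\Gamma)z\phi=0$. All characteristic roots therefore have negative real
parts, and the mean is stable however weak the damping is.

\subsection{Behavior of the second moments: necessity of the threshold}
\label{secnec}

Let $\Gamma\ge0$ be constant, and let the mass take the values $1\pm\sigma$ with
probabilities $\pi_\pm$ and correlation time $1/\lambda$. Every stationary two-state
Markov process is reversible. In the eigenbasis of $L$,
\begin{equation}
L=\begin{pmatrix}0&0\\0&\lambda\end{pmatrix},\qquad
M=\begin{pmatrix}2-\nu&\mu\\ \mu&\nu\end{pmatrix},\qquad
\mu^2=\nu(2-\nu)-\rho^2,
\end{equation}
where $\nu=1+\sigma(\pi_--\pi_+)$. Every $\nu$ with $\mu^2>0$ corresponds to admissible
probabilities.

The substitution $b=M\tilde b$, $c=M\tilde c$ has determinant $\rho^4$ and gives
\begin{equation}
(L-\mathcal B)\Psi=\left(La+2\tilde b,\;(LM+\Gamma)\tilde b-a+\tilde c,\;
(LM+2\Gamma)\tilde c-2M\tilde b\right).
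\end{equation}
Expansion of the determinant removes the variables $a_0,\tilde b_0$ and yields a factor
of $2$. In the remaining variables $a_1,\tilde b_1,\tilde c_0,\tilde c_1$,
\begin{align}
\rho^4\det(L-\mathcal B)&=2
\begin{vmatrix}
\lambda&2&0&0\\
-1&\lambda\nu+\Gamma&0&1\\
0&-2\mu&2\Gamma&0\\
0&-2\nu&\lambda\mu&\lambda\nu+2\Gamma
\end{vmatrix}\nonumber\\
&=4\left[\Gamma(\lambda\nu+\Gamma)(\lambda^2\nu+2\lambda\Gamma+4)-\lambda^2\mu^2\right].
\label{det}
\end{align}
For symmetric noise ($\nu=1$, $\mu^2=\sigma^2$) the zero of this expression is the
threshold of Gitterman and Kessler, Eq.~(26) of Ref.~\cite{GK}, where the damping is
written as $2\gamma$.

We now choose
\begin{equation}
\lambda=2/\rho,\qquad \nu=\rho\tau .
\label{worst}
\end{equation}
By Eq.~(\ref{ids}), $\mu^2=\rho(1+\rho)(1-\tau^2)>0$, so this noise exists. Since
$\nu<1$, it spends less time in the light state than in the heavy one. At $\Gamma=g$
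both terms in the brackets of Eq.~(\ref{det}) equal $4(1+\rho)(1-\tau^2)/\rho$. The
first term increases with $\Gamma$, so the determinant is zero for $\Gamma=g$ and
negative for $\Gamma<g$.

The polynomial $\det(s+L-\mathcal B)$ is positive for large $s$. For $\Gamma\le g$ it
therefore has a root $s\ge0$, and for $\Gamma<g$ a root $s>0$. The corresponding
eigenvector satisfies $T_tH=e^{st}H$, so $\langle|\Phi_t|^2\rangle$ is at least a
positive constant times $e^{st}$. This proves that condition~(\ref{main}) is necessary.

\subsection{Behavior of the second moments: sufficiency of the threshold}
\label{secsuf}

We return to an arbitrary reversible noise. Assume first that
\begin{equation}
|M-1|\le\sigma,\qquad \Gamma\ge g,
\label{class}
\end{equation}
and fix any $s_0>0$. In the Appendix we construct a monotone map $\Sigma$ such that
\begin{equation}
|\Sigma(\Psi)|\le k_1|\Psi|,\qquad
\Sigma(\Psi)\cdot(s\Psi-\mathcal B\Psi)\ge k_2a^2
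\label{key}
\end{equation}
for all positive $\Psi=(a,b,c)$, all $s\ge s_0$, and all $M,\Gamma$ allowed by
Eq.~(\ref{class}). The positive constants $k_i$ depend only on $\sigma$ and $s_0$.

\emph{A bound on positive solutions.} Suppose that a positive function $\Psi$ solves
\begin{equation}
(s+L-\mathcal B)\Psi=H,\qquad s\ge s_0 .
\label{res}
\end{equation}
Take the scalar product with $\Sigma(\Psi)$ and average. The term containing $L$ is
nonnegative by Eq.~(\ref{tool}), and this is the only place in the argument where
detailed balance is needed. Hence
\begin{equation}
k_2\|a\|^2\le k_1\|\Psi\|\,\|H\| .
\label{abound}
\end{equation}

The last entry of Eq.~(\ref{res}) is $(s+L+2\Gamma/M)c=2b+H_{22}$. Multiplying by $c$
and averaging gives $s_0\|c\|\le2\|b\|+\|H\|$. Positivity gives
$\|b\|^2\le\|a\|\,\|c\|$, so $2\|b\|\le s_0\|c\|/2+2\|a\|/s_0$. It follows that
\begin{equation}
\|c\|\le4\|a\|/s_0^2+2\|H\|/s_0,\qquad
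\|\Psi\|\le\|a\|+\|c\|\le k_3(\|a\|+\|H\|).
\end{equation}
Together with Eq.~(\ref{abound}) this yields
\begin{equation}
\|\Psi\|\le K\|H\|,
\label{apriori}
\end{equation}
where $K$ depends only on $\sigma$ and $s_0$.

\emph{Absence of exponential growth.} Since $F$ is bounded, the resolvent
$R_s=(s+L-\mathcal B)^{-1}$ exists for large $s$. It equals
$\int_0^\infty e^{-st}T_t\,dt$ there, and so it preserves positivity.

Suppose that $R_s$ exists and preserves positivity for some $s\ge s_0$. Splitting $H$
into its positive and negative parts and using Eq.~(\ref{apriori}), we get
$\|R_s\|\le2K$. The series
\begin{equation}
R_{s-\delta}=\sum_{n\ge0}\delta^nR_s^{\,n+1},\qquad 0\le\delta\le\frac1{4K},
\end{equation}
then converges and also preserves positivity. The allowed step does not depend on $s$,
so we reach $s_0$ after finitely many steps.

Put $\Psi=R_{s_0}I$. Integrating
$\partial_t(e^{-s_0t}T_t\Psi)=-e^{-s_0t}T_tI$ gives
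\begin{equation}
\int_0^te^{-s_0t'}T_{t'}I\,dt'=\Psi-e^{-s_0t}T_t\Psi .
\end{equation}
Because $T_t\Psi$ is positive, the averaged trace satisfies
\begin{equation}
\int_0^\infty e^{-s_0t}\langle|\Phi_t|^2\rangle\,dt\le\langle\mathrm{tr}\,\Psi\rangle\le2K .
\end{equation}
Over a unit time $|\Phi_t|^2$ changes by at most the factor $\exp(2\sup|F|)$. Therefore
\begin{equation}
\langle|\Phi_t|^2\rangle\le K'e^{s_0t}\qquad(t\ge0).
\label{nogrowth}
\end{equation}

\emph{Exponential decay.} Now let $\Gamma\ge\gamma_0>g(\sigma)$, and choose
$\sigma'\in(\sigma,1)$ with $g(\sigma')<\gamma_0$. The substitution
$x=e^{-\alpha t}\tilde x$ turns the free equation into one of the same form, with
\begin{equation}
\tilde M=\frac{M}{1-\alpha\Gamma+\alpha^2M},\qquad
\tilde\Gamma=\frac{\Gamma-2\alpha M}{1-\alpha\Gamma+\alpha^2M}.
\end{equation}
For small $\alpha>0$ these coefficients satisfy Eq.~(\ref{class}) with $\sigma'$ in
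place of $\sigma$. Applying Eq.~(\ref{nogrowth}) to $\tilde x$ with $s_0=\alpha$, we
obtain
\begin{equation}
\langle|\Phi_t|^2\rangle\le K''e^{-\alpha t}.
\label{decay}
\end{equation}
This completes the proof of Eq.~(\ref{main}). The constants $K''$ and $\alpha$ depend
only on $\sigma$, $\gamma_0$ and $\sup\Gamma$. In particular they do not depend on the
number of states or on the rates. Above the threshold the mean is stable too, by the
Cauchy--Schwarz inequality.

The same threshold holds if momentum rather than velocity is continuous at a jump. In
the variables $(x,M\dot x)$ the matrix $F$ is then replaced by $SF^TS$, with
$S=\mathrm{diag}(1,-1)$. Transposition reverses a time-ordered product, so by
reversibility the distribution of $|\Phi_t|$ is unchanged. For symmetric dichotomous
mass the agreement of the two thresholds was noticed in Ref.~\cite{GK}.

\subsection{Dichotomous mass and damping}

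We apply the result to Eq.~(\ref{bg}) with $\sigma_1,\sigma_2<1$. In the original
units, the mean and the second moments are stable for all $\lambda_1$ and $\lambda_2$
whenever
\begin{equation}
\gamma_-\equiv\frac{\gamma(1-\sigma_2)}{\omega\sqrt m}
>2-\sqrt{1+\sigma_1}-\sqrt{1-\sigma_1}.
\label{bgcrit}
\end{equation}
Thus $\gamma_-\ge2-\sqrt2$ excludes instability for every physical mass noise.

For a bound in the other direction, return to the scaled units and take $\lambda_1=2$.
At $\lambda_2=0$ the moment equations split into two blocks with constant damping. By
Eq.~(\ref{det}) with $\nu=1$, the block with the weaker damping has a positive root if
\begin{equation}
\gamma_-(2+\gamma_-)^2<\sigma_1^2 .
\label{bglow}
\end{equation}
By continuity of the roots, the instability persists for small $\lambda_2>0$. The
boundaries~(\ref{bgcrit}) and~(\ref{bglow}) are both of the form
$\gamma_-=\sigma_1^2/4+O(\sigma_1^4)$. As a condition valid at all rates,
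Eq.~(\ref{bgcrit}) is therefore sharp to leading order even within the symmetric model.
For strong noise a gap remains between the two boundaries, and the exact sharpness of
Eq.~(\ref{main}) rests on the asymmetric noise~(\ref{worst}).

\section{Response to a Periodic Force}
\label{secresp}

Let a force $A_0\cos\Omega t$ be added to $\eta(t)$. The displacement at time $t$
caused by a unit impulse at time $t'$ is $G(t,t')=(\Phi_t\Phi_{t'}^{-1})_{12}/M(t')$.
Above the threshold, Eq.~(\ref{decay}) and stationarity give
$\langle G(t,t')^2\rangle\le K_1e^{-\alpha(t-t')}$, with $K_1=K''/(1-\sigma)^2$.

The mean then approaches an oscillation of amplitude $A=A_0|\chi(\Omega)|$, where
$\chi(\Omega)=\int_0^\infty\langle G(t,0)\rangle e^{-i\Omega t}dt$. The thermal
contribution to $\langle x^2\rangle$ is at most $2DK_1/\alpha$. By Minkowski's
inequality the driven contribution is at most $4A_0^2K_1/\alpha^2$. The signal and its
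fluctuations are thus bounded uniformly over the whole class of noises.

This covers two of the split resonances shown in Ref.~\cite{BG}, both with
$\omega^2/m=1$. The first has $\gamma/m=0.1$, $\sigma_1=0.5$ and $\sigma_2=0$, for
which Eq.~(\ref{bgcrit}) reads $0.1>0.068$. The second has $\gamma/m=0.2$,
$\sigma_1=0.7$ and $\sigma_2=0.1$, for which it reads $0.18>0.148$. Both oscillators
remain energetically stable at all correlation times.

For constant damping and finitely many states, the mean response exists on both sides
of the threshold, by Sec.~\ref{secmean}. Set $s=i\Omega$ with $\Omega>0$, and $f=1$, in
Eq.~(\ref{mean2}). Then $\phi_0=\chi$ and $\langle\bar wf\rangle=-\Omega^2\bar\chi$.
All terms of the sum are nonnegative, and keeping only $n=0$ gives
\begin{equation}
-\mathrm{Im}\,\chi\ge\Gamma\Omega|\chi|^2,\qquad\text{hence}\qquad
\frac{A}{A_0}\le\frac1{\Gamma\Omega}.
\label{height}
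\end{equation}
Equality holds for a constant mass tuned to the driving frequency. Mass noise can move
or split a resonance, but it cannot lift the response above that of a tuned noiseless
oscillator. The bound also shows that the mean signal stays finite when the second
moments become unstable.

\section{Conclusions}

We have found the exact amount of damping that protects an oscillator from every
reversible Markov fluctuation of its mass within a given range. It is given by
Eq.~(\ref{main}), and it remains sufficient when the damping itself fluctuates above
this level, with any correlation to the mass. The noise that requires the most damping
has only two states. It is asymmetric, and its inverse correlation time is
$2\omega/\sqrt{m(1-\sigma^2)}$.

Some questions are not settled here. Below $\gamma_c$ the energetic stability depends
on the details of the noise, and we have proved the stability of the mean there only
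for constant damping and finitely many states. Damping that becomes negative, as in the
examples of Ref.~\cite{BG} with $\sigma_2>1$, lies outside our assumptions.
Inequality~(\ref{tool}) applies to moments of any order, and it would be interesting to
find the corresponding thresholds beyond the second.

\section{Appendix}

Here we construct $\Sigma$ and prove Eqs.~(\ref{mono}) and~(\ref{key}). For a positive
matrix $\Psi=(a,b,c)$ put
\begin{equation}
\epsilon=2g/3,\qquad u=c-2gb,
\end{equation}
and write $r_+=\max(r,0)$. Define $h$, $Y$ and $\hat u$ in three regions:
\begin{equation}
\begin{array}{c|c|c|c|c}
 &\text{region}&h&Y&\hat u\\ \hline
\text{I}&u\ge2\epsilon b&b&a&u\\
\text{II}&\;2\epsilon(b-\epsilon a)_+\le u<2\epsilon b\;&u/(2\epsilon)&\;a-(b-h)/\epsilon\;&u\\
\text{III}&u<2\epsilon(b-\epsilon a)_+&\;(b-\epsilon a)_+\;&0&\;2\epsilon h
\end{array}
\label{table}
\end{equation}
If $b\le0$, then $u\ge0$ and $\Psi$ lies in region I only. If $b>0$, then
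$(b-\epsilon a)_+\le b$, so $\Psi$ again lies in exactly one region, and $h\ge0$. We set
\begin{equation}
\Sigma(\Psi)=(X,W,Y),\qquad X=2\tau^2a+4\tau h-\hat u,\qquad W=h-gY .
\end{equation}
The map is piecewise linear, so $|\Sigma|\le k_1|\Psi|$. The linear formula of region I
would suffice for constant damping. Regions II and III are needed to allow arbitrary
$\Gamma\ge g$.

\subsection{Monotonicity}

Consider the three pairs
\begin{equation}
\begin{aligned}
p_1&=Y,&q_1&=\hat u-u,\\
p_2&=(b-h)/\epsilon,&q_2&=\hat u-2\epsilon h,\\
p_3&=\hat u,&q_3&=a-Y-(b-h)/\epsilon .
\end{aligned}
\end{equation}
By Eq.~(\ref{table}) all six quantities are nonnegative, and $p_iq_i=0$ for each $i$.
Indeed, $q_1=p_2=q_3=0$ in region I and $q_1=q_2=q_3=0$ in region II. In region III we
have $p_1=q_2=0$, while $p_3=2\epsilon(b-\epsilon a)_+$ and $q_3=(a-b/\epsilon)_+$.

Direct expansion gives
\begin{equation}
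\Sigma\cdot\Psi=aX+2bh+uY=2(\tau a+h)^2-\sum_{i=1}^3p_iq_i .
\label{sos}
\end{equation}
This is an identity between quadratic forms in the six independent variables
$a,b,u,h,Y,\hat u$. It therefore also holds for their differences $\Delta$ between any
two matrices $\Psi$ and $\Psi'$. Since $\Delta p_i\Delta q_i=-p_iq_i'-p_i'q_i\le0$, we
obtain $\Delta\Sigma\cdot\Delta\Psi\ge0$, which is Eq.~(\ref{mono}). For a single
matrix, Eq.~(\ref{sos}) gives $\Sigma\cdot\Psi=2(\tau a+h)^2$.

\subsection{Sign of $\Sigma\cdot\mathcal B\Psi$}

From Eq.~(\ref{B}) and $W+gY=h$,
\begin{align}
\tfrac12M\,\Sigma\cdot\mathcal B\Psi&=N-(\Gamma-g)\left[bh+(c-gb)Y\right],
\label{split}\\
N&=M(aW+bY)-b(X+gW)-ch .
\end{align}
The square bracket is nonnegative. First, $bh\ge0$ and $Y\ge0$ everywhere. Next,
$c-gb\ge0$ if $b\le0$. If $b>0$, either $Y=0$ or $u\ge0$, and in the latter case
$c-gb=u+gb>0$. It remains to show that $N\le0$.

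Introduce $\zeta=(4-g)h-(M-\rho)Y$ and
\begin{align}
Q&=-gMY^2+2(M-\rho)Yh-(4-g)h^2\nonumber\\
&=-\frac{\zeta^2+[\sigma^2-(M-1)^2]Y^2}{4-g}\le-\frac{\zeta^2}4 .
\label{Q}
\end{align}
The second equality uses Eq.~(\ref{ids}). This is the step that fixes the value of the
threshold.

\emph{Region I.} Here $Y=a$, $h=b$, $c=u+2gb$ and $X+gW=2\rho a+(4-3g)b-u$. The terms
in $u$ cancel, and $N=Q\le-\zeta^2/4$.

\emph{Region II.} Put $y=(b-h)/\epsilon$. Then $y,h,Y\ge0$ and
\begin{gather}
a=Y+y,\qquad b=h+\epsilon y,\qquad c=2(g+\epsilon)h+2g\epsilon y,\\
X+gW=2\rho Y+2\tau^2y+(4-3g-2\epsilon)h .
\end{gather}
Substituting, with $\epsilon=2g/3$, we find
\begin{equation}
N=Q+y\left[\left(M-2+\tfrac43g-\tfrac49g^2\right)h-\tfrac13g(M+4\rho)Y\right]
-\tfrac43g\tau^2y^2 .
\end{equation}
The square bracket equals $g\zeta/3-(2-M+g^2/9)h-5g\rho Y/3$. Since $M<2$, it is at
most $g\zeta/3$. Hence
\begin{equation}
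N\le-\left(\frac\zeta2-\frac{gy}3\right)^2-\frac g9\,(12\tau^2-g)\,y^2\le0,
\end{equation}
because $g<3/5$ and $\tau>2/5$.

\emph{Region III.} Here $b>0$, $Y=0$ and $W=h$. If $h=0$, then $N=-2\tau^2ab\le0$.
Otherwise $b=h+\epsilon a$, and positivity gives $a>0$ and $c\ge b^2/a\ge\epsilon b$.
Using also $M<2$,
\begin{align}
N&\le2ah-(h+\epsilon a)\left[2\tau^2a+(4-3g-\epsilon)h\right]\nonumber\\
&=-\tfrac43g\tau^2a^2+\tfrac43g\left(1+\tfrac13g\right)ah-\tfrac13(12-11g)h^2 .
\end{align}
This quadratic form is nonpositive if $g(1+g/3)^2\le(1-g)^2(12-11g)$. On $[0,3/5]$ the
left side increases and the right side decreases, and both equal $108/125$ at $g=3/5$.
The condition is therefore satisfied.

\subsection{The lower bound}

Since $N\le0$ and $M<2$, Eqs.~(\ref{sos}) and~(\ref{split}) give, for $s\ge s_0$,
\begin{equation}
\Sigma\cdot(s\Psi-\mathcal B\Psi)\ge2s_0(\tau a+h)^2-N .
\label{last}
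\end{equation}
If $h\ge0$, the right side is at least $2s_0\tau^2a^2$. If $h<0$, then $\Psi$ lies in
region I, so $-N\ge\zeta^2/4$ and
\begin{equation}
(4-g)(\tau a+h)-\zeta=\left(3-3g+\tfrac12g^2+M\right)a\ge a .
\end{equation}
The Cauchy--Schwarz inequality then gives $a^2\le17[(\tau a+h)^2+\zeta^2]$. In both
cases Eq.~(\ref{key}) follows from Eq.~(\ref{last}), with $k_2=\min(2s_0,1/4)/17$.

\end{document}
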